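\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Rep}{\mathrm{2Rep}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\odd}{\mathrm{odd}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof}\ }
\def\qed{\hfill$\square$\vskip.2cm}

\begin{document}

\title{Categorical groups with the same\\ categorical representations}
\author{Claude}
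\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a finite categorical group can be recovered from its monoidal bicategory of representations. This is possible for all finite categorical groups whose unit object has $n$ automorphisms if and only if $n$ is odd and not divisible by $243$. Braided equivalences are classified as well: a braiding does not always suffice for the recovery, but a syllepsis does. As a by-product, the $H^3$ obstruction for the symmetries of $k$ copies of the toric code is non-zero exactly when $k\ge 6$.
\end{abstract}

\section{Introduction}

The representations of a finite group form a monoidal category, and one can ask how much of the group this category remembers. Together with its symmetry it determines the group. Without the symmetry it does so if the order of the group is not divisible by $4$, but not in general \cite{EG,DAV,IK}.

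One level higher, Barrett and Mackaay \cite{BM} proved that each categorical group $\G$ determines a monoidal bicategory $\Rep(\G)$ of representations on 2-vector spaces, and they described its strict one-dimensional part. Elgueta \cite{EL} then classified the representations of all dimensions and their intertwiners. For finite $\G$ it is now known that $\Rep(\G)$ is a fusion 2-category \cite{DR,HZ}, and its fusion rules can be computed \cite{LWZ}.

Two results address the converse question. Huang and Zhang \cite{HZ} recover $\G$ from the symmetric monoidal bicategory together with its forgetful functor. D\'ecoppet and Yu \cite{DY} reduce monoidal equivalence to an isomorphism problem for a pair of finite groups carrying a 4-cocycle; see also \cite{DHJ}. Their criterion shows that coincidences occur. For instance, a reflection in the dihedral group of order eight has two non-isomorphic abelian normal complements, and these give inequivalent categorical groups with the same monoidal bicategory (compare \cite{BBFP,DY}). The criterion does not say for which $\G$ such things happen.

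In this paper we find the exact range in which the construction of \cite{BM} can be reversed. Let $A$ be the automorphism group of the unit object of $\G$. We prove that all finite categorical groups with $|A|=n$ are determined by their monoidal bicategories if and only if $n$ is odd and not divisible by $3^5=243$. For odd $n$ we describe all the coincidences: they come from invariant alternating trilinear forms on the dual of $A$. For every $n$ we also describe all braided coincidences, which come from invariant quadratic forms. Such coincidences exist, whereas sylleptic or symmetric ones do not.

The braided case turns out to be a known problem in another guise. A group of isometries of a finite quadratic form acts on the corresponding pointed braided category if and only if a certain class in $H^3$ vanishes. This class is zero for forms of odd order \cite{CGPW} and for groups of order two \cite{OR}. A physical argument in \cite[section 5.3]{BCH}, assuming anomaly inflow, predicts that it is always zero, and Orii \cite{OR} records that neither a proof nor a counterexample was known. We show that for $k$ copies of the toric code it is non-zero precisely when $k\ge6$.

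Section 2 sets up the cohomological invariants, and section 3 relates them to representations. In section 4 three families of examples are calculated with explicit cochains. Section 5 contains the main theorem, and section 6 lists what remains open.

\section{Categorical groups}

A categorical group $\G$ is a group object in groupoids or, equivalently, a crossed module. Let $G$ be its group of isomorphism classes of objects and $A$ the automorphism group of its unit, which is a $G$-module. We call $\G$ {\em finite} if $G$ and $A$ are finite, and we assume this throughout. The classifying space $B\G$ has $\pi_1=G$, $\pi_2=A$ and a Postnikov class $\alpha\in H^3(G;A)$. Every triple $(G,A,\alpha)$ occurs.

An {\em identification} of $(G,A)$ with $(G',A')$ is a pair of compatible isomorphisms $G\cong G'$ and $A\cong A'$. Two categorical groups are monoidally equivalent, or simply {\em equivalent}, if and only if $\alpha=\alpha'$ under some identification \cite{BL}.

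We write $\bbC^*$ additively as $\bbT=\bbC/\bbZ$ and put $M=\Hom(A,\bbT)$, so that $A=\Hom(M,\bbT)$. The subscript `odd' denotes the odd-primary part.

\subsection{Obstruction classes}

For $k\ge1$, let $X_k$ be the homotopy quotient of the pointed space $K(M,k)$ by $G$. It fibres over $BG$ with a section, and $X_1=B(M\rtimes G)$. The relative cohomology $H^*(X_k,BG;\bbT)$ is a direct summand of $H^*(X_k;\bbT)$. Let $\iota\in H^k(X_k,BG;M)$ be the fundamental class.

\begin{Def}
The homomorphism $\lambda_k\colon H^3(G;A)\to H^{k+3}(X_k,BG;\bbT)$ is given by $\lambda_k(\alpha)=\langle\alpha\cup\iota\rangle$, where the brackets denote the pairing of $A$ with $M$.
\end{Def}

Consider the spectral sequence
$$E_2^{r,s}=H^r\bigl(G;\widetilde H^s(K(M,k);\bbT)\bigr)\Longrightarrow H^{r+s}(X_k,BG;\bbT).$$
Its lowest row is $E_2^{r,k}=H^r(G;A)$, and up to sign $\lambda_k$ is the edge homomorphism. The kernel of $\lambda_k$ is therefore generated by the differentials which arrive at $E^{3,k}$. For split group extensions such differentials were studied in \cite{CV,TOT}. We use the familiar device of letting scalars act on $M$.

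\begin{Lem}\label{kernel}
(a) Let $|M|$ be odd. The differential $d_3$ assigns to each $G$-invariant alternating trilinear form $\omega\colon M^3\to\bbT$ a class $\Ob(\omega)\in H^3(G;A)$. These classes make up $\ker\lambda_1$, and $3\,\Ob(\omega)=0$.

(b) For any $M$, the differential $d_3$ assigns to each $G$-invariant quadratic form $q\colon M\to\bbT$ a class $\Ob(q)\in H^3(G;A)$. These classes make up $\ker\lambda_2$, and $2\,\Ob(q)=0$.

(c) The map $\lambda_3$ is injective.
\end{Lem}

\pf (a) All terms of the spectral sequence have odd order, so it splits into the two eigenspaces of the automorphism $-1$ of $M$. This automorphism acts as $-1$ on the first row. It acts as $+1$ on the second row, since $H_2(M)=\Lambda^2M$.

Write $M$ as a sum of cyclic groups $C_j$. By the K\"unneth theorem, $H_3(M)$ is built from the groups $H_3(C_j)$ and $\mathrm{Tor}(C_j,C_l)$, on which $-1$ acts trivially, and from triple tensor products, which account for the subgroup $\Lambda^3M$. So antisymmetrisation of cocycles identifies the $(-1)$-eigenspace of $H^3(M;\bbT)$ with the alternating trilinear forms. Hence the only differential reaching $E^{3,1}$ is $d_3$ on the invariant forms. Naturality under multiplication by $2$ gives $8\,\Ob(\omega)=2\,\Ob(\omega)$, and so $3\,\Ob(\omega)=0$.

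(b) By \cite{EM}, $H^3(K(M,2);\bbT)=0$ and $H^4(K(M,2);\bbT)$ is the group of quadratic forms. The automorphism $-1$ fixes $q$ and negates $\Ob(q)$.

(c) By \cite{EM}, $H^4(K(M,3);\bbT)=0$ and $H^5(K(M,3);\bbT)=\Hom(M,\bbZ/2)$, where $z$ corresponds to $\frac12\mathrm{Sq}^2(z\iota)$. If $z$ is invariant, the same formula defines a class on $X_3$. Thus no non-zero differential reaches $E^{3,3}$.\qed

Both maps $\Ob$ are additive. They are natural for homomorphisms of groups, and for pulling forms back along homomorphisms of $G$-modules.

\subsection{Cochain formulae}

Let $(C^*,\delta)$ be the bar cochain complex of $M$ with values in $\bbT$ if $k=1$, and the complex of abelian cochains of \cite{EM} if $k=2$. The latter begins with functions of one variable, then functions $J$ of two variables, then pairs of an associator and a braiding. The braiding component of $\delta J$ is $J(x,x')-J(x',x)$. If $R$ is bilinear, then $(0,R)$ is a cocycle with quadratic form $R(x,x)$.

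The spectral sequence is that of the double complex of homogeneous cochains of $G$ with values in $C^*$. Write $\partial$ for the differential in the $G$-direction. If a $0$-cochain $t$ with values in cocycles represents $\omega$ or $q$, and
\begin{equation}\label{zigzag}
\partial t=\delta J,\qquad \partial J=\delta L,
\end{equation}
then $\partial L$ has values in $A$ and represents $\pm\Ob(\omega)$ or $\Ob(q)$ respectively.

\begin{Rem}\label{anyons}
{\rm For $k=2$, the cocycle $t$ defines the pointed braided category $\C(M,q)$. The cochain $J$ lifts the elements of $G$ to braided autoequivalences, and $L$ compares their composites. So $\Ob(q)$ is the usual obstruction to a braided action of $G$ on $\C(M,q)$, as in \cite{CGPW}.}
\end{Rem}

We write $\beta$ for the Bockstein operation.

\begin{Lem}\label{bock}
Let $p=2$ or $3$, let $\tau\colon M\to\bbF_p$ be a $G$-invariant homomorphism, and define $i\colon\bbF_p\to A$ by $i(1)=\tau/p$. Put
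$$\gamma_2=\tau\otimes\tau,\qquad\gamma_3=\tau^2\otimes\tau+\tau\otimes\tau^2.$$
Suppose that $\partial t=\delta J$ and $\partial J=\kappa\gamma_p/p$, where $\kappa$ is a $2$-cocycle of $G$ with values in $\bbF_p$. Then the obstruction class is $\pm i_*\beta\kappa$.
\end{Lem}

\pf The function $\psi=\tilde\tau^{\,p}/p^2\colon M\to\bbT$ does not depend on the integer lift $\tilde\tau$ of $\tau$. It satisfies $\delta\psi=-\gamma_p/p$ and $p\psi=\tau/p$. So we can take $L=-\tilde\kappa\psi$ in (\ref{zigzag}), where $\tilde\kappa$ is an integer cochain lifting $\kappa$. Then $\partial L=-(\partial\tilde\kappa/p)\,\tau/p$.\qed

\section{Categorical representations}

We let $\Rep(\G)$ be the bicategory of all categorical representations of \cite[section 4]{BM}, strict or not, with their 1- and 2-intertwiners. Equivalently, it is the bicategory of functors from $B\G$ to $2\Vect$, and we regard 2-vector spaces as finite semisimple categories. The pointwise product $\boxtimes$ is symmetric.

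As usual, monoidal, braided and sylleptic structures on a bicategory are the $E_k$-structures for $k=1,2,3$. All equivalences are $\bbC$-linear. A second categorical group $\G'$ has invariants $G'$, $A'$, $M'$, $\alpha'$.

\subsection{Monoidal equivalences}

We use the following case of the classification of group-theoretical fusion 2-categories.

\begin{Thm}\label{DY} (D\'ecoppet and Yu)
The bicategories $\Rep(\G)$ and $\Rep(\G')$ are monoidally equivalent if and only if there is an isomorphism $f\colon M\rtimes G\to M'\rtimes G'$ with $f(G)=G'$ and $f^*\lambda_1(\alpha')=\lambda_1(\alpha)$.
\end{Thm}

In \cite{DY}, $\Rep(\G)$ is identified with the group-theoretical fusion 2-category of the pair $(M\rtimes G,G)$ and the relative class $\pm\lambda_1(\alpha)$. Such a pair with its class is a complete invariant by \cite[Proposition 3.4.4]{DY}; see also \cite[Theorem A]{DHJ}. Since $G$ is a retract, it makes no difference whether the classes are compared in relative or in absolute cohomology. Note that $f$ need not send $M$ to $M'$.

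\subsection{Braided and sylleptic equivalences}

\begin{Lem}\label{Ek}
Let $k\ge2$. The bicategories $\Rep(\G)$ and $\Rep(\G')$ are $E_k$-equivalent if and only if $\lambda_k(\alpha)=\lambda_k(\alpha')$ under some identification of $(G,A)$ with $(G',A')$.
\end{Lem}

The last step of the proof is a de-equivariantisation. For braided fusion 2-categories this technique is developed in \cite{DY2}; we give a direct argument for the case needed here.

\vskip.2cm
\pf Let $\D$ be the symmetric monoidal bicategory of functors from $K(A,2)$ to $2\Vect$. The fibration $K(A,2)\to B\G\to BG$ gives an action of $G$ on $\D$, with homotopy fixed points $\Rep(\G)$.

{\em Step 1: the action on $\D$.} Each object of $\D$ is a sum of one-dimensional representations, indexed by characters in $M$. The category of intertwiners between two of these is $\Vect$ if the characters agree and zero otherwise \cite[Theorem 5.1]{BM}. Let $\D^\times$ be the space of invertible objects, which has $\pi_0=M$, $\pi_1=0$ and $\pi_2=\bbT$. Then $\D$ is obtained from $\D^\times$ by replacing each $\bbC^*$-torsor of 2-morphisms by its complex line and adding direct sums.

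This construction is functorial and respects products of objects. Therefore an equivariant $E_k$-equivalence $\D\to\D'$ exists if and only if there is a pointed equivariant equivalence $B^k\D^\times\to B^k\D'^\times$ which is the identity on $\bbT$. The homotopy quotient of $B^k\D^\times$ is a principal $K(\bbT,k+2)$-fibration over $X_k$, trivialised over $BG$. It is classified by an element of $H^{k+3}(X_k,BG;\bbT)$.

We claim that this element is $\pm\lambda_k(\alpha)$, with a universal sign. The space $K(A,2)$ is the universal cover of $B\G$. Its chain complex, truncated at degree two, is a complex of $G$-modules with homology $\bbZ$ and $A$ whose extension class is the Postnikov class $\alpha$. Now $\D^\times=\mathrm{Map}(K(A,2),K(\bbT,2))$ is the infinite loop space of the $\bbT$-dual of this complex, shifted by two. The dual has extension class
$$\pm\alpha\in\mathrm{Ext}^3_{\bbZ G}(M,\bbT)=H^3(G;A).$$
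The $k$-invariant of its $k$-fold delooping is the product of this class with $\iota$, as claimed.

So the condition in the lemma holds exactly when $\D$ and $\D'$ are equivariantly $E_k$-equivalent, along some isomorphism $G\cong G'$. Taking homotopy fixed points proves that the condition is sufficient.

{\em Step 2: recovering $\D$.} The endomorphisms of the unit $I$ of $\Rep(\G)$ form the symmetric category of representations of $G$. It contains the algebra $F$ of functions on $G$, whose automorphism group is $G$, acting by right translation.

Define a {\em grading} of a representation $X$ to be an associative and unital 2-intertwiner $F\boxtimes1_X\Rightarrow1_X$. This amounts to a decomposition $X=\bigoplus_{g\in G}X_g$ such that an object of $\G$ of class $h$ sends $X_g$ to $X_{hg}$. Then $X_1$ is an object of $\D$, and $X$ is induced from it. The action of $G$ on $F$ relabels gradings, and this corresponds to the action of $G$ on $\D$.

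If $X^1,\dots,X^n$ are graded, their product has $n$ gradings. The $j$-th is defined by braiding $F$ past $X^1,\dots,X^{j-1}$ and applying the grading of $X^j$. Since the braiding of $\Rep(\G)$ is the exchange of factors, this is the evident grading by the $j$-th index, whichever way $F$ is moved.

Call a 1-intertwiner $X^1\boxtimes\dots\boxtimes X^n\to Y$ to a graded representation {\em balanced} if it preserves each of the $n$ gradings. It then vanishes on $X^1_{g_1}\boxtimes\dots\boxtimes X^n_{g_n}$ unless all the $g_j$ are equal. Restriction to the summand with all $g_j=1$ identifies the category of balanced intertwiners with
$$\D(X^1_1\boxtimes\dots\boxtimes X^n_1,\,Y_1).$$
For $n=0$ this is Frobenius reciprocity.

Being balanced depends only on the isomorphism class of an intertwiner and is closed under composition. So graded representations and balanced intertwiners form a multicategory $\cP$ over the operad $E_k$, which inherits all its coherence data from $\Rep(\G)$. Induction is lax monoidal, being right adjoint to restriction. By the above it gives an equivariant equivalence from the multicategory underlying $\D$ to $\cP$.

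Finally, let $\Phi\colon\Rep(\G)\to\Rep(\G')$ be an $E_k$-equivalence. By Tannaka duality for finite groups, $\Phi(F)\cong F'$ as algebras, and this gives an isomorphism $G\cong G'$. Because $k\ge2$, $\Phi$ preserves the $n$ gradings of a product. It therefore induces an equivariant equivalence $\cP\simeq\cP'$, and hence an equivariant $E_k$-equivalence $\D^\times\simeq\D'^\times$. This is the identity on $\bbT$ because $\Phi$ is linear. Step 1 completes the proof.\qed

\section{Examples}

\subsection{Even order}

\begin{Lem}\label{even}
For every abelian group $A$ of even order there are inequivalent finite categorical groups, both with $A$ as automorphism group of the unit, whose bicategories of representations are monoidally equivalent.
\end{Lem}

\pf Choose a direct summand $\bbZ/N$ of $A$, with $N\ge2$ a power of $2$. Let $S$ be a finite perfect group with Schur multiplier $\bbZ/N$, for example $\mathrm{PSL}_N(\bbF_\ell)$ with $\ell\ge5$ a prime congruent to $1$ modulo $N$. Let $Q$ generate $H^2(S;\bbZ/N)$. Its integral Bockstein generates $H^3(S;\bbZ)\cong\bbZ/N$, and this group injects into $H^3(S;\bbZ/N)$. Thus $\frac N2\beta Q\ne0$.

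Let $G=\bbZ/N\times S$ act trivially on $A$, and let $y\in H^1(G;\bbZ/N)$ be the projection. Put
$$\alpha'=yQ,\qquad\alpha=yQ+\tfrac N2\beta Q,$$
regarded as classes with values in $A$. Only $\alpha'$ vanishes on the commutator subgroup $S$, so the two categorical groups are inequivalent.

Let $x\colon M\to\bbZ/N$ be dual to the inclusion of the summand. The automorphism $f(m,j,s)=(m,j+x(m),s)$ of $M\times G$ is the identity on $G$, and
$$f^*\lambda_1(\alpha')=\tfrac1N\bigl(yQx+Qx^2\bigr).$$
We have $x^2=\frac N2\beta x$. Moreover $(\beta Q)x+Q\,\beta x=\beta(Qx)$ becomes zero with coefficients in $\bbT$. Hence $f^*\lambda_1(\alpha')=\lambda_1(\alpha)$, and theorem \ref{DY} applies.\qed

The simplest case has $A=\bbZ/2$ and $G=\bbZ/2\times A_5$.

\subsection{Trilinear forms}

In the remaining examples $G=W\rtimes H$, where $W$ is an $\bbF_pH$-module. The group $G$ acts on the set $W$ by affine maps, and we use homogeneous cochains of $G$ which depend only on the points $a_j=g_j\cdot0$ of $W$. In particular $c_{01}=a_1-a_0$ defines a class $c\in H^1(G;W)$. The obstructions will be detected by the following observation.

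\begin{Lem}\label{lift}
Let $V=\bbF_p^n$ be an $H$-module. Suppose some $v\in H^2(V\rtimes H;V)$ restricts on $V$ to plus or minus the class of the extension $V\to(\bbZ/p^2)^n\to V$. Then $H\to\GL_n(\bbF_p)$ lifts to $\GL_n(\bbZ/p^2)$.
\end{Lem}

\pf In the extension of $V\rtimes H$ defined by $v$, the preimage of $V$ is a normal subgroup isomorphic to $(\bbZ/p^2)^n$, with quotient $H$. Conjugation gives the lift.\qed

Now take $p=3$, and let $H$ preserve a symplectic form $b$ on $W$. Let $M=W\oplus\bbF_3$, with elements $x=(w,\tau)$. The group $H$ acts on the first summand, and $a\in W$ acts by $(w,\tau)\mapsto(w+\tau a,\tau)$. Put $w_a=w-\tau a$ and
$$t_a(x,x',x'')=\tfrac13\,\tau\,b(w'_a,w''_a).$$
This is an equivariant family of trilinear cocycles. Its antisymmetrisation $\omega=\frac23\,\tau\wedge b$ is an invariant alternating form.

\begin{Lem}\label{three}
Let $\kappa=b(c\cup c)$. Then $\Ob(\omega)=0$ if and only if $\beta\kappa=b(c\cup v)$ for some $v\in H^2(G;W)$.
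\end{Lem}

\pf Define the linear form $l_{01}(x)=b(c_{01},w_{a_0})$. Since $w_{a_1}=w_{a_0}-\tau c_{01}$, we find
$$\partial t=\tfrac13(\tau\otimes l\otimes\tau-\tau\otimes\tau\otimes l),\qquad\partial l=\kappa\tau.$$
We have $\delta(\tau^2)=-2\,\tau\otimes\tau$ and $\delta(\tau l)=-\tau\otimes l-l\otimes\tau$. It follows that
$$J=\tfrac13(\tau^2\otimes l+\tau\otimes\tau l)$$
satisfies $\delta J=\partial t$ and $\partial J=\kappa\gamma_3/3$. By lemma \ref{bock}, $\Ob(\omega)=\pm i_*\beta\kappa$.

Identify $W^*$ with $W$ using $b$. The connecting homomorphism of the sequence $0\to\bbF_3\to A\to W^*\to0$ is then $v\mapsto\pm b(c\cup v)$, and its image is the kernel of $i_*$.\qed

\begin{Lem}\label{rankthree}
For $M=\bbF_3^3$ and $G=\SL_3(\bbF_3)$, the volume form has zero obstruction.
\end{Lem}

\pf It is enough to restrict to a Sylow 3-subgroup. This is $W\rtimes H$, with $W=\bbF_3^2$ and $H\subset\SL_2(\bbF_3)$ of order three. The group $H$ lifts to $\SL_2(\bbZ)$, so the module $W$ and the form $b$ lift to $\bbZ/9$. Let $v\in H^2(G;W)$ be the corresponding Bockstein of $c$. The Leibniz rule gives
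$$\beta\kappa=b(v\cup c)-b(c\cup v)=-2\,b(c\cup v)=b(c\cup v),$$
and lemma \ref{three} applies.\qed

\begin{Lem}\label{rankfive}
Let $W=\bbF_9^2$, let $b$ be the trace of the determinant, and let
$$H=\left\{\pm\begin{pmatrix}1&s\\0&1\end{pmatrix}: s\in\bbF_9\right\}.$$
Then $|M|=243$ and $\Ob(\omega)\ne0$.
\end{Lem}

\pf Suppose that $\beta\kappa=b(c\cup v)$, and restrict to $W$. Let $x_1,\dots,x_4$ be coordinates over $\bbF_3$. The group $H^2(W;\bbF_3)$ is spanned by the $\beta x_j$ and the $x_jx_l$. The restriction of $v$ is invariant under $-1\in H$, so it contains no terms $x_jx_l$. Thus it equals $\phi(\beta c)$ for some endomorphism $\phi$ of $W$.

On $W$ we have $\beta\kappa=b(c\cup\beta c)$. The classes $x_j\,\beta x_l$ are linearly independent and $b$ is non-degenerate, so $\phi=1$. By lemma \ref{lift}, $H$ lifts to $\GL_4(\bbZ/9)$.

Regard $s\in\bbF_9$ as a $2\times2$ matrix over $\bbF_3$. Write the lift of the corresponding unipotent element as $1+N_s+3X_s$, where $N_s$ is a lift of $s$ placed in the upper right block. Let $Y_s$ be the lower left block of $X_s$, modulo $3$. Multiplying two lifts shows that $Y_{s+s'}=Y_s+Y_{s'}$. Since $N_s^2=0$, we have
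$$1=(1+N_s+3X_s)^3=1+3(N_s+N_sX_sN_s)\pmod 9.$$
Therefore $s+sY_ss=0$, that is, $Y_s=-s^{-1}$ for $s\ne0$. But inversion in $\bbF_9$ is not additive: if $j^2=-1$, then $(1+j)^{-1}=-1+j$, whereas $1^{-1}+j^{-1}=1-j$. This is a contradiction.\qed

\subsection{Quadratic forms}

Now take $p=2$, $U=\bbF_2^5$, $H=\GL_5(\bbF_2)$ and $W=U\oplus U^*$. We use three known facts about $H$:
\begin{enumerate}
\item $H^2(H;\bbF_2)=0$, because $H$ is perfect with trivial Schur multiplier \cite{ATLAS}.
\item $H^1(H;U)=H^1(H;U^*)=0$ \cite{BELL}.
\item The reduction $\GL_5(\bbZ/4)\to H$ has no section \cite{SAH,WIL}.
\end{enumerate}

On $W$ define $r((u,\varphi),(u',\varphi'))=\varphi(u')$ and $b(w,w')=r(w,w')+r(w',w)$. Let $M=\bbF_2\oplus W\oplus\bbF_2$, with the quadratic form
$$q(\sigma,w,\tau)=\tfrac12\bigl(\sigma\tau+r(w,w)\bigr).$$
This is the sum of six hyperbolic planes. The group $G=W\rtimes H$ acts by isometries, with $H$ acting on $W$ and $a\in W$ acting by
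$$(\sigma,w,\tau)\mapsto(\sigma_a,w_a,\tau)=\bigl(\sigma+b(a,w)+r(a,a)\tau,\ w+\tau a,\ \tau\bigr).$$

\begin{Lem}\label{twelve}
For this action, $\Ob(q)\ne0$.
\end{Lem}

\pf The bilinear forms
$$R_a(x,x')=\tfrac12\bigl(\sigma_a\tau'+r(w_a,w'_a)\bigr)$$
make up an equivariant family with $R_a(x,x)=q(x)$. Put $l_{01}(x)=r(c_{01},w_{a_0})$. Expanding gives
$$\partial R=\tfrac12(l\otimes\tau+\tau\otimes l),\qquad\partial l=\kappa\tau,\qquad\kappa=r(c_{12},c_{01}).$$
The cochain $J=\frac12\,l\otimes\tau$ is bilinear, so $\delta J=(0,\partial R)$, and $\partial J=\kappa\gamma_2/2$. By lemma \ref{bock}, $\Ob(q)=i_*\beta\kappa$.

Let $x_1,\dots,x_5$ be coordinates on $U$ and $y_1,\dots,y_5$ the dual coordinates on $U^*$, so that $H^*(W;\bbF_2)=\bbF_2[x,y]$. On $W$ we have
$$\kappa=\sum_jx_jy_j,\qquad\beta\kappa=\sum_j(x_j^2y_j+x_jy_j^2).$$

The module $A$ has a filtration $A_0\subset A_1\subset A$. Here $A_0$ is spanned by $\tau/2$, and $A_1$ consists of the characters not involving $\sigma$. Thus $A_1/A_0=W^*\cong W$ and $A/A_1=\bbF_2$.

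Suppose that $\Ob(q)=0$. Then $\beta\kappa$ is the image of some $\xi\in H^2(G;A/A_0)$ under the connecting homomorphism. Let $\bar\xi\in H^2(G;\bbF_2)$ be the image of $\xi$ modulo $A_1$. The extension $W\to A/A_0\to\bbF_2$ has class $c$, so $c\cup\bar\xi=0$. Since $\bbF_2[x,y]$ is a domain, $\bar\xi$ vanishes on $W$. By facts 1 and 2 and the Hochschild--Serre spectral sequence, the restriction $H^2(G;\bbF_2)\to H^2(W;\bbF_2)$ is injective. Hence $\bar\xi=0$.

It follows that $\xi$ comes from some $v\in H^2(G;W)$. As in lemma \ref{three}, this means that $\beta\kappa=b(c\cup v)$. Restrict $v$ to $W$, and let the quadratic polynomials $f_j$ and $f'_j$ be its components in $U$ and $U^*$ respectively. Then
\begin{equation}\label{cubic}
\sum_j(y_jf_j+x_jf'_j)=\sum_j(x_j^2y_j+x_jy_j^2).
\end{equation}

The part of $(f'_j)$ of bidegree $(1,1)$ is an $H$-equivariant bilinear map $U\times U^*\to U^*$. Equivalently, it is an equivariant bilinear map $\mu\colon U\times U\to U$. We claim that $\mu=0$. For independent $u,u'$, the vector $\mu(u,u')$ is fixed by their common stabiliser. So it equals $\epsilon u+\epsilon'u'$, and by transitivity $\epsilon$ and $\epsilon'$ are constants. Additivity in each variable, applied to three independent vectors, gives $\epsilon=\epsilon'=0$. Thus $\mu$ vanishes on independent pairs, and by bilinearity it vanishes everywhere.

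The part of (\ref{cubic}) of bidegree $(2,1)$ now says that $f_j(x,0)=x_j^2$. Hence the $U$-component of $v$, restricted to $U\rtimes H$, restricts further on $U$ to the class of the extension $(\bbZ/4)^5$. By lemma \ref{lift} this contradicts fact 3.\qed

\section{Reconstruction}

We say that $\G$ is {\em determined} by its monoidal bicategory if every finite categorical group with a monoidally equivalent bicategory of representations is equivalent to $\G$. We use the same word for braided, sylleptic and symmetric structures.

\begin{Thm}\label{main}
Let $\G$ and $\G'$ be finite categorical groups.

(a) Suppose that $\Rep(\G)$ and $\Rep(\G')$ are monoidally equivalent. Then $|A|=|A'|$, and under some identification of $(G,A_\odd)$ with $(G',A'_\odd)$,
$$\alpha'_\odd-\alpha_\odd=\Ob(\omega)$$
for a $G$-invariant alternating trilinear form $\omega$ on $M_\odd$. If $|A|=|A'|$ is odd, the converse holds.

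(b) Let $n$ be a positive integer. All finite categorical groups with $|A|=n$ are determined by their monoidal bicategories if and only if $n$ is odd and not divisible by $243$.

(c) The bicategories $\Rep(\G)$ and $\Rep(\G')$ are braided equivalent if and only if, under some identification of $(G,A)$ with $(G',A')$,
$$\alpha'-\alpha=\Ob(q)$$
for a $G$-invariant quadratic form $q$ on $M$. In particular, $\G$ is determined by its braided bicategory if $|A|$ is odd. This fails for some $\G$ with $A=(\bbZ/2)^{12}$.

(d) Every finite categorical group is determined by its sylleptic bicategory, and hence by its symmetric bicategory.
\end{Thm}

\pf (a) By theorem \ref{DY} we may assume that $G=G'$, that $M$ and $M'$ are abelian normal complements of $G$ in one group $\Gamma$, and that the two classes $\lambda_1(\alpha)$ and $\lambda_1(\alpha')$ are the same element $\pi$ of $H^4(\Gamma;\bbT)$. In particular $|A|=|A'|$. We construct an automorphism of $\Gamma$ which fixes $G$ and $\pi$ and carries $M_\odd$ to $M'_\odd$.

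Let $M_2$ and $M'_2$ be the 2-primary parts. The index of $G$ in the subgroup $M_2M'_2G$ is a power of $2$ dividing $|M|$. So $M_2G=M'_2G$; call this subgroup $P$. Then
$$\Gamma=M_\odd\rtimes P=M'_\odd\rtimes P.$$
Let $s$ and $s'$ be the automorphisms which are the identity on $P$ and invert $M_\odd$ and $M'_\odd$ respectively. By the formula for $\lambda_1$, each of them fixes the 2-primary part of $\pi$ and negates its odd part. Therefore $\rho=ss'$ fixes $\pi$.

We claim that $\rho$ has odd order. The normal subgroup $N=M_\odd M'_\odd$ has odd order, and $Z=M_\odd\cap M'_\odd$ is central in $N$ and contains $[N,N]$. Put $Y=Z(N\cap P)$. This is a normal subgroup of $N$, stable under $s$ and $s'$. Both involutions invert $Z$ and fix $N\cap P$, so $\rho$ is the identity on $Y$.

The abelian group $N/Y$ is generated by the image of $M_\odd$, and also by the image of $M'_\odd$. Both involutions therefore invert it, and $\rho$ is the identity on $N/Y$. For $u\in N$ we can thus write $\rho(u)=uy$ with $y\in Y$, and then $\rho^j(u)=uy^j$. So $\rho^{|N|}$ is the identity on $N$ as well as on $P$. This proves the claim.

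In the dihedral group generated by $s$ and $s'$ we now have $s'=\theta s\theta^{-1}$ for some power $\theta$ of $\rho$. Since
$$M_\odd=\{\gamma\,s(\gamma)^{-1}:\gamma\in\Gamma\},$$
and similarly for $s'$, it follows that $\theta(M_\odd)=M'_\odd$. As $\theta$ is the identity on $G$, it restricts to an isomorphism of $G$-modules, which gives the required identification.

Restricting $\theta^*\pi=\pi$ to $M_\odd\rtimes G$ gives $\lambda_1(\alpha'_\odd)=\lambda_1(\alpha_\odd)$ under this identification. Now apply lemma \ref{kernel}(a). The converse follows from the same lemma and theorem \ref{DY}.

(b) Even $n$ is excluded by lemma \ref{even}. Suppose that $n$ is odd and divisible by $243$. Take the example of lemma \ref{rankfive} and add to $M$ a trivial module of order $n/243$. The pulled-back form still has $\Ob(\omega)\ne0$. The triples $(G,A,0)$ and $(G,A,\Ob(\omega))$ define inequivalent categorical groups, and by (a) their bicategories are monoidally equivalent.

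Now let $n$ be odd and not divisible by $243$. By (a) it suffices to show that $\Ob(\omega)=0$ for every invariant $\omega$. Since $3\,\Ob=0$, we may assume that $M$ is a 3-group, of order at most $81$. If $\omega\ne0$, then $M$ needs at least three generators, so it is one of
$$(\bbZ/3)^3,\qquad\bbZ/9\oplus(\bbZ/3)^2,\qquad(\bbZ/3)^4.$$
In each case $\Lambda^3M$ has exponent $3$, so $\omega$ factors through $M/3M$. A non-zero alternating trilinear form in dimension four has a one-dimensional radical. Hence $\omega$ is pulled back from a volume form on a quotient $G$-module $\bbF_3^3$, on which $G$ acts through $\SL_3(\bbF_3)$. By lemma \ref{rankthree} and naturality, $\Ob(\omega)=0$.

(c) The criterion follows from lemmas \ref{Ek} and \ref{kernel}(b). If $|A|$ is odd, then $2\,\Ob(q)=0$ forces $\Ob(q)=0$. For the last statement take the triples $(G,A,0)$ and $(G,A,\Ob(q))$ with $G$ and $q$ as in lemma \ref{twelve}.

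(d) This follows from lemmas \ref{Ek} and \ref{kernel}(c).\qed

We end with the consequence for pointed braided categories. Let $q_k$ be the sum of $k$ hyperbolic planes over $\bbF_2$. Then $\C(\bbF_2^{2k},q_k)$ is the category of $k$ copies of the toric code, and its isometry group is $O^+(2k,2)$.

\begin{Cor}
The action of $O^+(2k,2)$ on the simple objects of $\C(\bbF_2^{2k},q_k)$ lifts to a braided action on the category if and only if $k\le5$.
\end{Cor}

\pf By remark \ref{anyons}, the question is whether $\Ob(q_k)=0$. Restricting to an orthogonal summand shows that $\Ob(q_k)=0$ implies $\Ob(q_j)=0$ for $j\le k$. Lemma \ref{twelve} gives $\Ob(q_6)\ne0$.

The case $k=5$ follows from known results on the vertex operator algebra $V=V^+_{\sqrt2E_8}$. Its modules form a modular category \cite{HUA}, on which $\mathrm{Aut}(V)$ acts by braided autoequivalences \cite{MCR}. The simple modules form the group $\bbF_2^{10}$ under fusion, their conformal weights define the form $q_5$, and $\mathrm{Aut}(V)$ maps isomorphically to $O^+(10,2)$ \cite{GR,SH,SH2}. The quadratic form of the braiding can differ from that of the conformal weights only by an invariant character, and such a character is trivial. So the category is $\C(\bbF_2^{10},q_5)$, and $\Ob(q_5)=0$.\qed

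\section{Concluding remarks}

The three families of section 4 show three different ways in which information about $\G$ is lost. The coincidences of lemma \ref{even} come from changing the normal complement of $G$ in $M\rtimes G$. By the proof of theorem \ref{main}(a), this produces nothing new in odd order, and by lemma \ref{Ek} a braiding prevents it. The coincidences given by trilinear forms keep the complement fixed, but they too disappear once the braiding is taken into account. Those given by quadratic forms survive the braiding and are detected only by the syllepsis.

Theorem \ref{main}(b) is a complete answer in terms of the order of $A$, but some finer questions remain. We have not listed the individual abelian groups $A$ for which reconstruction always succeeds. Every group of even order fails, and the theorem reduces the remaining cases to the vanishing of $\Ob(\omega)$ on abelian 3-groups of order at least $243$. Nor have we found the least order of $A$ for which braided reconstruction fails. It is a power of $2$ and is at most $2^{12}$, but the corollary shows that $2^{12}$ is minimal only among the forms $q_k$. Finally, finiteness is used throughout, and we make no claim about infinite or Lie categorical groups.

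\end{document}
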